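# Common tangents in constant workspace without simplicity or disjointness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrahamsen showed that the separating common tangents of two simple polygons can be found deterministically in linear time and constant workspace. We extend this to two sets made of $k$ simple polygonal chains in total, which may cross arbitrarily. The running time is $O(n\log k)$, and hence $O(n\log n)$ for arbitrary point sets and self-intersecting polygons. The main tool is a deterministic approximate-median algorithm with linear time and constant workspace, based on monotone expanders. It also improves deterministic constant-workspace selection from $O(n^{1+\varepsilon})$ to $O(n\log n)$ time. Finally, we find all common tangents of two intersecting simple polygons in $O(n\log^2 n)$ time and constant workspace.

## 1. Introduction

A *common tangent* of two finite planar sets is a line that supports both. It is *separating* if the sets lie on opposite sides of it, and *outer* otherwise. As in [1, 2], the $n\ge3$ input points are distinct and no three are collinear. There are then two separating common tangents if the convex hulls are disjoint, and none otherwise.

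**Model.** The input is a read-only array. *Constant workspace* means $O(1)$ words of $O(\log n)$ bits, with constant-time integer arithmetic. Keys are accessed only by comparisons. Points are accessed by testing signs of bounded-degree polynomials in the coordinates of $O(1)$ points. Every real number we store is determined by $O(1)$ input points and is represented by their indices. Logarithms are binary.

### Previous results

*Two simple polygons.* Abrahamsen [1] finds the separating common tangents in $O(n)$ time and constant workspace, and also the outer ones if the hulls are disjoint. Abrahamsen and Walczak [2] find all common tangents within the same bounds if the two boundaries are disjoint.

For intersecting polygons one can compute both hulls. With constant workspace, the known worst-case bound for this is $O(n^2)$; see [3]. With $O(s)$ words, $s=O(\log n)$, Barba et al. [4] obtain $O(n^2\log n/2^s+n\log^2n)$.

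*Arbitrary point sets.* Finding a separating tangent is a two-variable linear program. With randomization, linear expected time was achieved with $O(\log n)$ words by Chan and Chen [10], and with constant workspace by Har-Peled [14].

Deterministically, the prune-and-search framework of Bhattacharya, De, Nandy and Roy [5] takes $O((n+T_{\rm med})\log^2n)$ time, where $T_{\rm med}$ is the time for median finding in constant workspace. They state their bounds as $O(n\operatorname{polylog}n)$ by appeal to Munro and Paterson [17], but that selection algorithm stores $\Omega(\log^2n)$ elements.

*Selection.* To my knowledge, the best deterministic comparison-based bound with $O(1)$ words is $O(n^{1+\varepsilon})$ for fixed $\varepsilon>0$, due to Munro and Raman [18]. Raman and Ramnath [19] obtain $O(n\log^2n)$ with $O(\log n)$ words. Chan [9] proves an $\Omega(n\log\log n)$ lower bound for polylogarithmic workspace.

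### New results

A *chain* is a simple polygonal path whose vertices are stored consecutively, with the first one marked. A single point is a chain, and so is a simple polygon with its last edge ignored. Different chains may cross.

**Theorem 1.** Let $A$ and $B$ be nonempty point sets with $n$ points in total, given as the vertices of $k\ge2$ chains in total. A deterministic constant-workspace algorithm decides in $O(n\log k)$ time whether their convex hulls are disjoint. If they are, it finds both separating and both outer common tangents within the same bounds.

The case $k=2$ contains both theorems of [1]. The case $k=n$ gives $O(n\log n)$ time for arbitrary point sets. This improves on the $O(n^{1+\varepsilon})$ bound from [5, 18], and would improve on [5] even if $T_{\rm med}$ were linear.

**Theorem 2.** The convex hull of a simple polygon can be reported in cyclic order, deterministically, in $O(n\log^2n)$ time and constant workspace. The same bounds suffice to report all common tangents of two simple polygons that may intersect, and to decide whether their hulls are nested.

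**Theorem 3.** Given $n$ keys, a deterministic comparison-based constant-workspace algorithm finds in $O(n)$ time a key $x$ such that at least $n/64$ keys are $\le x$ and at least $n/64$ are $\ge x$. The key of any given rank can be found deterministically in $O(n\log n)$ time and constant workspace.

The constants in Theorems 1 and 3 are very large. I do not know whether the logarithmic factors in Theorems 1 and 2 are necessary for deterministic algorithms.

**Ideas used from elsewhere.** Section 3 combines the monotone expanders of Bourgain and Yehudayoff [6] with low-discrepancy halving (see [11]) and the method of conditional expectations. Section 4 uses Abrahamsen's tandem walk [1], the two-line search of Megiddo [16] and Dyer [12], and a search region of constant complexity as in [5]. Its pruning of convex constraints is in the spirit of Chan [8]. Section 5 finds hull edges in the top-down order of Kirkpatrick and Seidel [15], and recomputes stack entries instead of storing them, as in [4].

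## 2. Streams

We cannot store the objects that survive pruning, so we regenerate them whenever they are needed.

A *stream* of length $M$, chunk size $u$ and cost $w\ge1$ is a virtual sequence of $M$ entries. Each entry is either blank or an *item* of $O(1)$ words. The numbers $M$ and $u$ are powers of two, and the sequence is divided into $R=M/u$ *chunks* of $u$ entries.

Each chunk has a *bookmark* of $O(\log 2R)$ bits, which includes its serial number. The first bookmark is known. From a bookmark, a constant-workspace procedure generates the chunk's entries in order, and then the next bookmark, in total time $O(uw)$. A paused run of this procedure is a *cursor*.

We always have $M=O(n)$ and
$$u\log^c(2M)=O(M),\qquad R=O(\log^c 2M),\tag{1}$$
where $c$ is an absolute constant fixed in the proof of Proposition 7. The largest power of two $u\le\max\{1,M/\log^c 2M\}$ satisfies (1). The condition persists if $M$ is multiplied by a constant.

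An array padded with blanks is a stream of cost 1. Applying an $O(w)$-time constant-workspace function to each item gives a stream; in particular, we may blank out items that fail such a test. We may also *zip* two streams with equal parameters, by pairing entries at equal positions. A pair is blank if either member is.

We compose operations only to constant depth, so cursors occupy $O(1)$ words. Items are always counted with multiplicity.

**Lemma 4 (spreading).** From a stream with $m\ge1$ items, we can set up in $O(Mw)$ time a stream of length $M'=128M$, with the same $u$ and $w$, such that at most $M'/64$ entries are blank and each original item occurs the same number $q\le M'/m$ of times.

*Proof.* Count the items and put $q=\lfloor127M/m\rfloor$. For each old chunk, write $q$ copies of each of its items, followed by between 1 and $u$ blanks so as to reach a multiple of $u$. This uses at most $127M+Ru=M'$ entries. Fill the rest with blank chunks. Since $qm\ge126M$, at most $2M$ entries are blank.

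Apart from the final padding, each new chunk comes from a single old chunk. Its bookmark consists of its serial number, the old chunk's bookmark, and its index among the chunks produced from that old chunk. One pass over the old chunk generates it, since the earlier copies can be skipped arithmetically. The same pass gives the next bookmark. ∎

## 3. Approximate medians

Moving a cursor forward is cheap, but random access is not. We therefore compare entries along the edges of an expander that consists of monotone maps.

### 3.1 Monotone averaging

We use the following theorem of Bourgain and Yehudayoff [6, Theorem 4]; see also the introduction of [7].

> There are $\kappa>0$ and a finite family $\Psi$ of increasing Möbius maps with rational coefficients, each mapping a closed interval $I_\psi\subseteq[0,1]$ with rational endpoints into $[0,1]$, such that
> $$\Bigl|\bigcup_{\psi\in\Psi}\psi(E\cap I_\psi)\Bigr|\ge(1+\kappa)|E|$$
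> for every measurable $E\subseteq[0,1]$ of Lebesgue measure $|E|\le1/2$.

This fixed family is built into the algorithm. We may assume that it is closed under inverses.

Write $[N]=\{0,\dots,N-1\}$. For a partial map $\pi$ on $[N]$, let $P_\pi$ be the 0/1 matrix with ones at the positions $(i,\pi(i))$. All norms and inner products refer to the uniform probability measure.

**Lemma 5.** For all $N$ and $0<\lambda\le1/2$, there is a stochastic $N\times N$ matrix
$$P=\frac1Q\sum_{\pi\in\Pi}P_\pi\qquad\text{with}\qquad\|Pf-\mathbb Ef\|_2\le\lambda\|f\|_2\ \text{ for all }f.$$
Here $\Pi$ is a list of nondecreasing partial maps on $[N]$, and $Q,|\Pi|\le\lambda^{-O(1)}$. Given its index in the list, a map can be evaluated in time $O(\log(1/\lambda))$ with $O(\log(N/\lambda))$ bits.

*Proof.* Let $C_i=[i/N,(i+1)/N]$. Let $G_{ij}$ count the $\psi\in\Psi$ for which $\psi(C_i\cap I_\psi)$ meets $C_j$. The matrix $G$ is symmetric.

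The maps in $\Psi$ are Lipschitz. So for fixed $\psi$ and $i$, the relevant $j$ form a range of at most $b=O(1)$ consecutive integers. This range is computable in constant time, and its first element is nondecreasing in $i$. Consequently $G$ is a sum of $b|\Psi|$ matrices of nondecreasing partial maps, namely "the $e$-th element of the range" for $1\le e\le b$.

Put $D=2b|\Psi|$. For $e=1,\dots,D$, add the identity map restricted to those $i$ whose row sum in $G$ is less than $e$. Dividing by $D$ gives a symmetric stochastic matrix $P_0$. Its diagonal entries are at least $1/2$, so its eigenvalues are nonnegative.

For $U\subseteq[N]$ with $|U|\le N/2$, apply the quoted theorem to $\bigcup_{i\in U}C_i$. It shows that $U$ has at least $\kappa|U|$ neighbours outside $U$. Thus $P_0$ has conductance at least $\kappa/D$. By Cheeger's inequality [20], its second eigenvalue is at most $1-\kappa^2/(2D^2)$.

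Take for $P$ a power of $P_0$ with exponent $O(\log(1/\lambda))$ and expand the product. Compositions of nondecreasing partial maps are nondecreasing. ∎

For a sequence $Y$ of keys, let $F_Y(x)$ be the fraction of its entries that are at most $x$.

**Lemma 6 (estimation).** Let $X,Y,Z$ be sequences of keys whose lengths are powers of two and are $O(n)$. Suppose that each can be generated in order in time $T$ with constant workspace. For $0<\varepsilon\le1/2$, both
$$\mathbb E_{x\in X}F_Y(x)\qquad\text{and}\qquad\mathbb E_{x\in X}F_Y(x)F_Z(x)$$
can be computed deterministically to within $\varepsilon$, in time $T\varepsilon^{-O(1)}$ with $O(\log(n/\varepsilon))$ bits.

*Proof.* By repeating entries, assume that the three sequences have the same length $N$. Put $h=\lceil4/\varepsilon\rceil$, take $P$ from Lemma 5 with $\lambda=h^{-2}$, and define
$$\widehat F_Y(i)=\sum_jP_{ij}\,\mathbf 1[y_j\le x_i].$$

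For the analysis, sort the positions of $Y$ by key. For $0\le a\le h$, let $U_a$ consist of the first $\lfloor aN/h\rfloor$ of them. The set $\{j:y_j\le x_i\}$ either equals some $U_a$ or lies strictly between some $U_a$ and $U_{a+1}$. In the latter case its size differs from both of theirs by at most $N/h$. Since $P$ is nonnegative,
$$|\widehat F_Y(i)-F_Y(x_i)|\le\frac1h+\sum_{a=1}^h\Bigl|P\mathbf 1_{U_a}(i)-\frac{|U_a|}N\Bigr|.$$
The average of the right side over $i$ is at most $1/h+h\lambda\le\varepsilon/2$. The same holds for $Z$. All the functions take values in $[0,1]$, so $\mathbb E_i\widehat F_Y(i)$ and $\mathbb E_i\widehat F_Y(i)\widehat F_Z(i)$ are accurate enough.

The second of these equals
$$\frac1{NQ^2}\sum_{\pi,\pi'\in\Pi}\#\{i:\ y_{\pi(i)}\le x_i\text{ and }z_{\pi'(i)}\le x_i\},$$
where $i$ ranges over the common domain of $\pi$ and $\pi'$. The maps are nondecreasing, so each count takes one simultaneous forward pass over $X$, $Y$ and $Z$. The first estimate is computed in the same way. ∎

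### 3.2 The algorithm

Put $\gamma=1/64$. An *approximate median* of $m$ items is an item $x$ such that at least $\gamma m$ items are $\le x$ and at least $\gamma m$ are $\ge x$.

**Proposition 7.** An approximate median of a stream with $m\ge1$ items can be found deterministically in $O(Mw)$ time and constant workspace.

*Proof.* Spread the stream and call the result $S_0$. From now on $M$ and $R$ refer to $S_0$. Treat blanks as larger than all items, and break all ties by position. It suffices to find an entry $x$ with
$$1/32\le F_{S_0}(x)\le31/32.\tag{2}$$
Indeed, at most $M/64$ entries are blank. So such an $x$ is an item, with at least $M/64$ nonblank entries weakly on each side. Each original item has at most $M/m$ copies, so $x$ is an approximate median.

**Phase 1: shrinking the sample.** Let $t_0=1$. For $j\ge1$, let $t_j$ be the least power of two that is at least $2^{20}j^6$. As long as $2^jt_j\le R$, we construct a subsequence $S_j$ of $S_{j-1}$ of half the length. It consists of $t_j$ equally long segments of $S_0$, each a run of whole chunks. We represent it by the first bookmark of each segment.

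Write $S=S_{j-1}$ and $t=t_j$. Cut $S$ into $2t$ equal segments $Y_1,Z_1,\dots,Y_t,Z_t$. Each is a run of $R/(2^jt)$ chunks, and one pass over $S$ finds their bookmarks. Regard $d_i=F_{Y_i}-F_{Z_i}$ as a function on $S$.

We choose signs $\xi_1,\dots,\xi_t$ in order. The inner product $\langle d_i,\sum_{l<i}\xi_ld_l\rangle$ is a signed sum of fewer than $4t$ quantities of the form in Lemma 6. Estimate each to within $1/(4t)$. Choose $\xi_i$ so that its product with the estimated inner product is nonpositive. Its product with the true inner product is then at most 1. Since $\|d_i\|_2\le1$, induction gives
$$\Bigl\|\sum_{i=1}^t\xi_id_i\Bigr\|_2^2\le3t.$$
Let $S_j$ contain $Y_i$ if $\xi_i=1$, and $Z_i$ otherwise. Then
$$E:=F_{S_j}-F_S=\frac1{2t}\sum_i\xi_id_i,\qquad\text{so}\qquad\|E\|_2^2\le1/t.$$

As its argument increases, $E$ starts at zero and changes by exactly $\pm1/|S|$ at each element of $S$. Suppose that $\sup|E|=\delta=a/|S|$. Then $|E|$ takes all the values $1/|S|,\dots,a/|S|$ on $S$, so $\|E\|_2^2\ge\delta^3/3$. Therefore
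$$\sup|F_{S_j}-F_{S_{j-1}}|\le(3/t_j)^{1/3}\le\frac1{64j^2}.$$
These errors sum to less than $1/32$.

Step $j$ makes $O(t_j^2)$ estimates on sequences that can be generated in time $O(Mw/2^j)$. Phase 1 thus takes time
$$\sum_j O(Mw/2^j)\,t_j^{O(1)}=O(Mw).$$
Since $j\le\log R$, the bookmarks and signs occupy $(\log R)^{O(1)}$ bits. By (1) this is polynomial in $\log\log n$, so they can be packed into $O(1)$ words.

**Phase 2: choosing an entry.** Let $S$ be the last sample, let $N=|S|\ge2$, and put $\varphi(x)=F_S(x)-F_S(x)^2$. The average of $\varphi$ over $S$ is $(1-N^{-2})/6\ge1/8$.

Maintain an interval of positions in $S$, initially all of them. Using Lemma 6, estimate the average of $\varphi$ over each half of the interval to within $1/(32\log N)$. Keep the half with the larger estimate. The true average drops by at most $1/(16\log N)$.

After $\log N$ steps a single entry $x$ remains, and $\varphi(x)\ge1/16$. Hence $1/16\le F_S(x)\le15/16$, which gives (2).

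By the stopping rule of Phase 1, $S$ has $O(\log^6M)$ chunks. Phase 2 therefore takes time $O(uw\log^cM)$ for an absolute constant $c$ that does not depend on the choice of $u$. This is the constant used in (1), so the time is $O(Mw)$. ∎

**Proof of Theorem 3.** The first statement is Proposition 7 for an array. For selection, break ties by index and maintain an open interval of keys containing the answer. Blank out the keys outside it, find an approximate median, and compute its rank by a scan. Either it is the answer, or we can shrink the interval so that it loses at least a $\gamma$ fraction of its keys. There are $O(\log n)$ rounds, each taking $O(n)$ time. ∎

## 4. Proof of Theorem 1

### 4.1 The dual problem

Call the points of $A$ red and those of $B$ blue. Choose affine coordinates in which some red point is $(0,0)$ and some blue point is $(0,1)$. Every separating line meets the segment between them. So the only vertical candidate is the $y$-axis, which we test by a scan. Every other separating line $y=\sigma x+\tau$ has $A$ weakly below it and $B$ weakly above it.

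For a point $p$, define the dual line $\ell_p(\sigma)=p_y-p_x\sigma$. No three dual lines are concurrent. For $I\subseteq A$ and $J\subseteq B$, let
$$f_I=\max_{a\in I}\ell_a,\qquad g_J=\min_{b\in J}\ell_b.$$
The nonvertical separating lines form the convex set
$$K=\{(\sigma,\tau):f_A(\sigma)\le\tau\le g_B(\sigma)\}\subseteq\mathbb R\times[0,1].$$

Such a line is a common tangent exactly when it lies on both a red and a blue dual line. Near such a point, $K$ is a wedge opening to the right or to the left. Conversely, $f_A=g_B$ at a leftmost or rightmost point of $K$. So the tangents we seek are the leftmost and rightmost points of $K$, when these exist. By symmetry, it suffices to find the leftmost point $p^*$ or to report that there is none. We call the latter *aborting*.

Let $\sigma_1=1+\max\{(|p_y|+1)/|p_x|:p\in A\cup B,\ p_x\ne0\}$. If $p^*$ exists, then it lies on some $\ell_p$ with $p_x\ne0$, and hence in the open strip $|\sigma|<\sigma_1$. It is then the lexicographic minimum of the compact set $K'=K\cap\{|\sigma|\le\sigma_1\}$.

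### 4.2 Two chains

The next lemma is a dual form of Abrahamsen's algorithm. We prove it because we need it for open chains.

**Lemma 8.** For a red chain $I$ and a blue chain $J$, the possibly empty interval
$$\{\sigma\in[-\sigma_1,\sigma_1]:f_I(\sigma)\le g_J(\sigma)\}$$
can be computed in $O(|I|+|J|)$ time and constant workspace.

*Proof.* For each $t$, the hull vertices of a chain that have index at most $t$ are consecutive on its hull. Otherwise, two disjoint subpaths would join alternating boundary points inside the hull, which is impossible. Hence the cyclic sequence of hull indices has one increasing and one decreasing run, and any arc of it has at most three monotone runs.

Let the *list* of a chain be the sequence of its dual lines obtained by traversing it forward and backward three times, with positions numbered from 1. The lines of the envelope $f_I$, in left-to-right order, correspond to an arc of the hull. They therefore form a subsequence of the list of $I$. The same holds for $g_J$.

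Call the values in the desired interval *feasible*. We find its left endpoint; the right one is symmetric. Start at $\sigma=-\sigma_1$ with lines $\ell_a,\ell_b$ attaining $f_I(\sigma),g_J(\sigma)$. Stop if $\sigma$ is feasible. Otherwise, set a saved position in each list to 0 and repeat the following steps.

1. We have $\ell_a(\sigma)>\ell_b(\sigma)$. If these lines do not cross in $(\sigma,\sigma_1]$, report that the interval is empty. Otherwise move to their crossing $(\sigma,\tau)$.
2. Scan the two lists alternately, starting just after their saved positions. Look for a red line strictly above $(\sigma,\tau)$ or a blue line strictly below it. The first one found replaces $\ell_a$ or $\ell_b$, and its position becomes the saved position of its list. If both lists are exhausted, return $\sigma$.

Step 1 never passes a feasible value. It remains to check that a returned value is feasible.

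Fix the envelope subsequence in the red list. Let $e(\sigma)$ be the position in it of the line that forms $f_I$ just to the right of $\sigma$. The function $e$ is nondecreasing. We claim that the saved red position is always at most $e(\sigma)$.

If some red line is above $(\sigma,\tau)$, then so is the line at $e(\sigma)$. The saved position is either 0 or holds $\ell_a$, which passes through $(\sigma,\tau)$. By induction it is therefore strictly less than $e(\sigma)$. So the scan stops before the red pointer passes $e(\sigma)$. This proves the claim, and also shows that we do not return while a red line is violated. The blue list is symmetric.

A scan that advances a saved position by $d$ costs $O(d)$. The total time is therefore linear. ∎

### 4.3 Cutting the search region

**Lemma 9.** Given a line $L$ in the dual plane, in $O(n)$ time and constant workspace we can find $p^*$, correctly abort, or name an open side of $L$ that contains $p^*$ if it exists.

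*Proof.* The set $K'$ is an intersection of $n+2$ halfplanes. One scan finds at most two of them whose intersection with $L$ equals $K'\cap L$. If this set is nonempty, let $q$ be its lexicographic minimum, and also collect the at most three halfplanes that have $q$ on their boundary.

Intersect the collected halfplanes with $[-\sigma_1,\sigma_1]\times[0,1]$ to obtain $K_0$. Then $K'\subseteq K_0$ and $K_0\cap L=K'\cap L$. Abort if $K_0$ is empty. Otherwise compute its lexicographic minimum $p_0$.

If $p_0\in L$, then $p_0$ is the minimum of $K'$. Abort if its first coordinate is $-\sigma_1$. Otherwise $p_0=p^*$ by convexity.

If $p_0\notin L$, name the side containing $p_0$. Suppose that $p^*$ exists and is not on that open side. The segment $p_0p^*$ meets $L$ in a point of $K_0\cap L\subseteq K'$ that is lexicographically at most $p^*$. That point must be $p^*$, so $p^*=q$. But $K_0$ and $K'$ coincide near $q$. Thus the segment contains points of $K'$ smaller than $p^*$, a contradiction. ∎

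We maintain a nonempty open trapezoid
$$\Delta=\{\sigma^-<\sigma<\sigma^+,\ L^-(\sigma)<\tau<L^+(\sigma)\},$$
with $L^-<L^+$ on $(\sigma^-,\sigma^+)$, that contains $p^*$ if it exists. Initially $\Delta=(-\sigma_1,\sigma_1)\times(-1,2)$.

To *cut along $L$*, apply Lemma 9 and intersect $\Delta$ with the named side, aborting if the result is empty. If $L$ is not vertical, first cut along the vertical lines through its crossings with $L^-$ and $L^+$, if there are any. After that, $L$ either misses $\Delta$ or runs between $L^-$ and $L^+$ throughout. So $\Delta$ remains a trapezoid. A cut takes $O(n)$ time.

**Lemma 10.** Given a stream of $m\ge1$ nonvertical lines, we can in $O(n+Mw)$ time either finish the search or shrink $\Delta$ so that it misses at least $\beta m$ of the lines, where $\beta=\gamma^3/4$.

*Proof.* Find an approximate median slope $\mu$. Form the stream of lines with slope at most $\mu$ and the stream of lines with slope at least $\mu$. Each has at least $\gamma m$ items. Spread both and zip them. The result has length $M'$ and contains at least $M'/2$ pairs.

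Use the coordinates $\sigma$ and $\tau'=\tau-\mu\sigma$. Assign to each pair its crossing point $z$. If its lines are parallel, both are horizontal in these coordinates, and we let $z$ be the point of the first line with $\sigma=0$. In either case, some member of the pair with nonpositive slope passes through $z$, and so does some member with nonnegative slope.

Cut along the vertical line at an approximate median of the values $\sigma(z)$. Retain the pairs whose $z$ lies in the closed halfplane opposite to $\Delta$. Then cut along the horizontal line at an approximate median of their values $\tau'(z)$.

Now $\Delta$ lies in an open quadrant, and at least $\gamma^2M'/2$ pairs have $z$ in the opposite closed quadrant. Each such pair has a member that misses the open quadrant. So one of the two spread streams has at least $\gamma^2M'/4$ entries that miss $\Delta$. Each original item occurs there at most $M'/(\gamma m)$ times, which gives the bound. ∎

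### 4.4 Pruning

Let $s=\lceil n/k\rceil$. Start a new *piece* at the beginning of each chain and at every $s$-th position of the input. There are at most $2k$ pieces, each a chain with at most $s$ vertices.

The pieces form a stream as follows. Let $M_0$ be the least power of two that is at least $2k$, and choose $u$ for $M_0$ as in (1). Divide the input into $M_0/u$ ranges of at most $us$ positions each. For each range, list the pieces that start in it, and add between 1 and $u$ blanks to reach a multiple of $u$. Pad the whole sequence to length $2M_0$.

A bookmark records a serial number, a range, and a chunk index within that range. This stream has length $O(k)$ and cost $w=s$, so $Mw=O(n)$.

Call a red piece $I$ *dead* if $\tau>f_I(\sigma)$ throughout $\Delta$. Call a blue piece $J$ dead if $\tau<g_J(\sigma)$ throughout $\Delta$. All other pieces are *live*. We can test this in $O(s)$ time by checking the weak inequality at the corners of $\Delta$.

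Dead pieces stay dead as $\Delta$ shrinks. If $p^*$ exists, there is a live piece of each colour, because $p^*$ lies on a dual line of each colour.

We repeat the following round. Its streams are defined using a saved copy of $\Delta$ from the start of the round.

1. Abort if some colour has no live piece. Otherwise spread the stream of live red pieces and the stream of live blue pieces, and zip them. The result has some length $M_1=O(k)$ and contains at least $M_1/2$ pairs $(I,J)$.
2. Lemma 8 gives the interval $[l_{IJ},r_{IJ}]$ of a pair in $O(s)$ time. Abort if some interval is empty. Cut along $\sigma=l:=\max l_{IJ}$ and along $\sigma=r:=\min r_{IJ}$. Abort unless $\Delta$ now lies in the strip $l<\sigma<r$. This is correct because $p^*$, if it exists, satisfies $l\le\sigma\le r$.
3. Let $L_{IJ}$ be the line through the points of the graph of $f_I$ at $l_{IJ}$ and $r_{IJ}$. Apply Lemma 10 to the stream of these lines.

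Since $f_I$ is convex and $g_J$ is concave,
$$f_I\le L_{IJ}\le g_J\quad\text{on }[l_{IJ},r_{IJ}].$$
Thus $I$ is dead if $\Delta$ lies above $L_{IJ}$, and $J$ is dead if $\Delta$ lies below it.

After the round, at least $\beta M_1/2$ pairs contain a dead piece. So one colour accounts for at least $\beta M_1/4$ dead entries. By Lemma 4, at least a $\beta/4$ fraction of that colour's live pieces have died.

The product of the two live counts is initially at most $k^2$. It drops by a constant factor in each round, so the search ends within $O(\log k)$ rounds. Each round takes $O(n)$ time and constant workspace.

The descriptions of the stored lines do not grow from round to round. Each $L_{IJ}$ is determined by $O(1)$ input points, independently of $\Delta$. Each nonvertical cut is determined by at most three such lines. Each vertical cut is at an interval endpoint, at a point $z$, or at the crossing of a nonvertical cut with an earlier one or with an initial side. This proves the theorem for separating tangents and disjointness.

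### 4.5 Outer tangents

Suppose that the hulls are disjoint. Let $h_1,h_2$ be affine functions whose zero sets are the two separating tangents, nonpositive on $A$ and nonnegative on $B$. Their sum $h$ vanishes on at most one input point, so $\max_Ah<\min_Bh$. This gives a strictly separating line. Choose affine coordinates in which that line is $x=0$.

The projective map $(x,y)\mapsto(1/x,y/x)$ preserves general position. It also takes chains to chains, since no chain meets $x=0$. It divides the value of each line equation by $x$, which reverses the sign on exactly one of $A$ and $B$. Outer tangents of the input therefore correspond to separating tangents of the image. Run the algorithm again on the image. ∎

## 5. Proof of Theorem 2

Orient the polygon counterclockwise and split it at its lexicographically smallest and largest vertices. It suffices to report the hull edges along each resulting path $v_0,\dots,v_m$. The endpoints of the path are hull vertices, and its hull vertices occur in index order [1, Lemma 1].

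For $i<j$, let $D(i,j)$ be the smallest dyadic interval $[a2^h,(a+1)2^h)$ that contains both. Then $i$ is in its left half and $j$ is in its right half. The *node* of a hull edge $v_pv_q$ is $D(p,q)$. Different hull edges have different nodes, because an edge spans the midpoint of its node.

**Recovering an edge from its node.** The two halves of the node $D$, restricted to $\{0,\dots,m\}$, index two disjoint subpaths. The edge is the counterclockwise hull edge of their union that leads from the first subpath to the second. There is only one such edge, by the first paragraph of the proof of Lemma 8.

If either subpath is a single vertex, one gift-wrapping scan finds the edge. Otherwise we use the theorem of Abrahamsen and Walczak [2]: *the outer common tangents of two simple polygons with disjoint boundaries, in general position, can be found in linear time and constant workspace.* When the orientations of the polygons are known, their algorithm uses only orientation tests.

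To apply it, thicken each subpath $u_1,\dots,u_t$. Choose a vector $d_i$ pointing strictly to the left of each directed edge incident to $u_i$. At an endpoint, take the left normal. For consecutive edge vectors $e,e'$, take $\operatorname{sgn}(\det(e,e'))(e'-e)$. Form the polygon
$$u_1-\varepsilon d_1,\ \dots,\ u_t-\varepsilon d_t,\ u_t+\varepsilon d_t,\ \dots,\ u_1+\varepsilon d_1.$$

For small $\varepsilon>0$, it bounds a union of thin convex quadrilaterals, one per edge. Consecutive quadrilaterals lie on opposite sides of their common side, and nonconsecutive ones are disjoint. The two polygons are therefore simple, counterclockwise and disjoint. Their required tangent passes through copies of $v_p$ and $v_q$.

Treat $\varepsilon$ symbolically, and obtain general position by a smaller symbolic perturbation [13]. Each orientation test still takes constant time. Thus we recover the edge in $O(|D|)$ time and constant workspace.

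**Reporting the edges.** Keep the index $i$ of the current hull vertex, initially 0, and a stack of nodes, initially empty. Repeat the following until $i=m$.

1. Recover the edge $v_pv_q$ of the top node. If the stack is empty, put $p=m$.
2. If $i=p$, report the edge, set $i=q$, and pop. Otherwise push $D(i,p)$.

When we push, $v_i$ and $v_p$ are hull vertices. Some hull edge between them spans the midpoint of $D(i,p)$, and that edge has node $D(i,p)$. So the stack always holds nodes of unreported hull edges, with the earliest on top, and the edges are reported in order.

Every node on the stack contains $i$. It did so when it was pushed, and $i$ has not since passed the first vertex of its edge. Moreover, a pushed node lies within the left half of the node beneath it. The stack is therefore determined by $i$ and by the set of exponents $h$ of its node sizes. This takes $O(\log n)$ bits.

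Consider a node of size $2^h$ with edge $v_pv_q$. After a node $D(i,p)$ directly above it has been popped, the new $i$ and $p$ both lie in the right half of the popped node. So the next node pushed is strictly smaller. Hence our node reaches the top at most $h+1$ times. There are $O(n/2^h)$ nodes of size $2^h$, so the total time is
$$\sum_{h\le\log n+1}O(n/2^h)\cdot2^h(h+1)=O(n\log^2n).$$

**Common tangents.** Run this algorithm on both polygons, pausing each run as needed, and merge the two edge sequences by direction. This divides the circle of directions into at most $n$ arcs. On each arc, the two supporting vertices $a$ and $b$ are fixed. An outer common tangent has its direction in the arc exactly when one of the two directions of the line $ab$ lies in it, and the tangent is then that line.

We thus report all outer common tangents in $O(n)$ additional time. The hulls are nested exactly when there are none, since then the difference of their support functions has constant sign. Theorem 1 with $k=2$ supplies the separating tangents. ∎
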